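# An Infinite Ladder of Massless Quasibound States in the Consistent 4D Einstein–Gauss–Bonnet Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study massless scalar, electromagnetic and Dirac waves that are ingoing at the horizon of the 4D Einstein–Gauss–Bonnet black hole and vanish at infinity. The existing spectrum of these quasibound states was obtained by replacing the metric function with a polynomial, and with separation constants that do not belong to regular harmonics. Here we keep the exact metric. For every positive subextremal coupling and every multipole, we prove that there are infinitely many quasibound states and that none grows in time. All but finitely many are simple and purely damped, and we determine their frequencies up to $O(1/n)$. Their spacing is set by two complex branch points of the metric and always exceeds the surface gravity. We also obtain closed formulas near extremality, and show that there are no such states at zero coupling.

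## I. Introduction

The characteristic frequencies of a black hole depend only on its geometry and on a pair of boundary conditions. They can therefore distinguish general relativity from its higher-curvature extensions, one of which is the 4D Einstein–Gauss–Bonnet (4DEGB) theory. Its static black hole was obtained by Glavan and Lin [1] through a dimensional limit, and it solves the consistent theory of Aoki, Gorji and Mukohyama [2]. Quasinormal modes of test fields on this background have been computed numerically [3–5].

Vieira [6] posed the problem of its massless quasibound states, defined as waves that are ingoing at the horizon and tend to zero at infinity. Using Heun polynomials, he found purely imaginary frequencies with gap $(r_+-r_-)/2$, where $r_\pm$ are the horizon radii. The method was later applied with a cosmological constant [7].

The calculation in Ref. [6] leaves the problem open, for two reasons. First, it uses the polynomial $(r-r_+)(r-r_-)$ in place of the metric function. This has the right zeros but grows like $r^2$, so it describes a different spacetime. Second, the polynomial condition fixes the separation constant at values, such as $3a/8$ for the scalar ground state at coupling $a$, that are not eigenvalues on the sphere. A failure of Heun truncation on another background is discussed in Ref. [8].

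For a damped massless field, the wave that decays at infinity is the incoming one. The states of Ref. [6] are therefore damped *total transmission modes*. Such modes are known in connection with algebraically special gravitational perturbations [9, 10], and have recently been computed for higher-dimensional and Kerr black holes [11, 12]. The closest precedent for our result is Neitzke's formal high-damping reflection amplitude for Reissner–Nordström [13], whose numerator vanishes on an imaginary ladder. We know of no previous determination of these modes on the exact 4DEGB metric.

In this paper we prove that, for each spin $s=0,\frac12,1$ and each multipole, the quasibound spectrum consists of a finite set together with the ladder

$$\omega_n=-\frac{i\pi}{2L}\,(n+\delta_s)+O(1/n),$$

with explicit $L$ and $\delta_s$ (Theorem 1). We also find the frequencies of the order of the surface gravity near extremality (Theorem 2), and show that the spectrum is empty for Schwarzschild (Theorem 3). Thus the purely damped ladder suggested in Ref. [6] does exist, but with different frequencies.

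We borrow the formulation of the horizon condition as a monodromy condition from Refs. [13, 14]. The principle that complex singularities govern high-frequency reflection is also well established; see Ref. [15] for a recent treatment. The usual WKB analysis of highly damped modes was found to break down for higher-dimensional Gauss–Bonnet black holes [16]. We use instead an integral equation with controlled errors.

Section II describes the metric and its complex geometry, and Section III the wave equations. Section IV derives the spectrum, Section V treats the eigenfunctions, and Section VI concludes. We set $G=c=\hbar=1$.

## II. The Consistent 4DEGB Black Hole Spacetime

The asymptotically flat solution is $ds^2=-f\,dt^2+dr^2/f+r^2d\Omega^2$, with

$$f=1+\frac{r^2}{a}(1-S),\qquad S=\sqrt{1+\frac{\rho^3}{r^3}},\qquad \rho=(4aM)^{1/3}. \tag{1}$$

We assume $0<a<2M^2$, which is the range $0<a<1/2$ of Ref. [6] when $M=1/2$. Equivalently, $A\equiv\rho^2/a>2$. With $r_\pm=M\pm\sqrt{M^2-a/2}$, we have

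$$f=\frac{(r-r_+)(r-r_-)}{N},\qquad N=\frac{a+r^2+r^2S}{2},\qquad \kappa\equiv\frac{f'(r_+)}2=\frac{r_+-r_-}{2(r_+^2+a)}. \tag{2}$$

The factor $N$ is the one omitted in Ref. [6]. Equation (2) also shows that no continuation of $f$ vanishes away from $r_\pm$.

The tortoise coordinate $x=\int dr/f$ is taken real for $r>r_+$. The function $f$ has a branch point at $r_b=\rho e^{i\pi/3}$, where

$$f_b\equiv f(r_b)=1+Ae^{2\pi i/3},\qquad \beta\equiv\arg f_b\in(\pi/2,\,2\pi/3). \tag{3}$$

Let $\mathcal D$ be the open first quadrant, slit along the arc $\{\rho e^{i\theta}:\pi/3\le\theta<\pi/2\}$. It is simply connected, so $f$ and $x$ continue to it holomorphically. On the boundary interval $(r_-,r_+)$ we have $\operatorname{Im}x=\pi/(2\kappa)$. Define

$$\xi=x-x(r_b),\qquad h=\operatorname{Im}x(r_b),\qquad L=\frac{\pi}{2\kappa}-h. \tag{4}$$

Near $r_b$ the function $S$ is a local coordinate, with $S^2\simeq3(r-r_b)/r_b\simeq3f_b\xi/r_b$. Hence $r$ and $f$ are convergent series in $\xi^{1/2}$:

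$$r=r_b+f_b\xi+O(\xi^{3/2}),\qquad f=f_b+f_1\xi^{1/2}+O(\xi), \tag{5}$$

where

$$f_1=-Ae^{2\pi i/3}(3f_b/r_b)^{1/2},\qquad \arg f_1\equiv\frac{\pi+\beta}{2}\pmod\pi. \tag{6}$$

**Lemma 1.** *We have $h>0$ and $L>0$. Moreover, $\mathcal D$ contains two curves issuing from $r_b$:*

*(i) a curve on which $\xi=t$, $0<t<\infty$, which goes to infinity;*

*(ii) a curve on which $\xi=te^{-3\pi i/2}$, $0<t<L$, which ends at a point $r_0\in(r_-,r_+)$.*

*Proof.* Take $\rho=1$. The curves solve $\dot r=f$ and $\dot r=if$, and leave $r_b$ in the directions $\beta$ and $\beta-3\pi/2$. At $r_b$, the domain $\mathcal D$ occupies the directions $(-7\pi/6,5\pi/6)$. By (3), the first curve starts into $|r|>1$ and the second into $|r|<1$.

On $r=e^{i\theta}$ we have $(rS)^2=2\cos(3\theta/2)e^{i\theta/2}$. Put $c_\theta=|2\cos(3\theta/2)|^{1/2}$. Then $rS=c_\theta e^{i\theta/4}$ for $\theta\le\pi/3$, while $rS=\pm ic_\theta e^{i\theta/4}$ on the outer and inner sides of the slit, respectively. Also,

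$$f/r=(A+1)\cos\theta+i(A-1)\sin\theta-A\,rS. \tag{7}$$

(i) For $|r|>1$, $S$ is the principal root. If $0<\theta=\arg r\le\pi/3$, then $-3\theta/4\le\arg S\le0$. If $\pi/3\le\theta\le\pi/2$, then $0\le\arg S<\pi/4$. In both cases $r$ and $rS$ lie in the upper half-plane. Since $f=1-A/(r+rS)$, it follows that $\operatorname{Im}f>0$.

Thus $\operatorname{Im}r$ increases, and the curve cannot reach the real axis or the arc $\theta\le\pi/3$. It cannot reach the slit, where

$$\frac{d\ln|r|}{dt}=\operatorname{Re}\frac fr=(A+1)\cos\theta+Ac_\theta\sin\frac\theta4>0.$$

Nor can it reach the imaginary axis $r=iy$, where $\operatorname{Re}f=1+Ay^2(\operatorname{Re}\sqrt{1+iy^{-3}}-1)>0$.

Since $f$ is bounded, the curve exists for all $t$, and $x\to\infty$ forces $r\to\infty$. There $x=r+2M\ln r+\text{const}+o(1)$ with a real constant. Hence $h=\lim\operatorname{Im}r>0$.

(ii) Now $d\ln|r|/dt=-\operatorname{Im}(f/r)$. On the arc $0<\theta\le\pi/3$, the inequalities $A>2$ and $\sin\theta\ge0.8\,\theta$ give

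$$\operatorname{Im}\frac fr\ge A\Big(\frac{\sin\theta}{2}-\frac{\sqrt2\,\theta}{4}\Big)>0.$$

On the inner side of the slit, $\operatorname{Im}(f/r)=(A-1)\sin\theta+Ac_\theta\cos(\theta/4)>0$. So the curve cannot return to the arc.

On $r=iy$ with $0<y\le1$, the quantity $r^2S=(iy)^{1/2}(1-iy^3)^{1/2}$ has positive imaginary part. Hence $\operatorname{Re}\dot r=-\operatorname{Im}f>0$, and this side cannot be reached either. Near real points where $f>0$, including $r=0$, we have $\operatorname{Im}\dot r>0$, which excludes those points. The points $r_\pm$ are excluded because $\operatorname{Re}x$ is constant on the curve.

Finally, $\operatorname{Im}x$ is bounded on the quarter disc, since $1/f$ is bounded there apart from simple poles on the boundary. But $\operatorname{Im}x=h+t$ on the curve. The curve must therefore reach the boundary at a finite positive time, and it can do so only in $(r_-,r_+)$. By (4), that time is $L$. ∎

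## III. Master Wave Equations

We take the time dependence $e^{-i\omega t}$ and put $k=i\omega$, so that damped modes have $\operatorname{Re}k>0$. The separated equations are standard [3, 4, 6]. For $s=0,1$,

$$R_{xx}=(k^2+V)R,\qquad V=f\Big[\frac{\lambda}{r^2}+(1-s^2)\frac{f'}{r}\Big],\qquad \lambda=\ell(\ell+1),\quad \ell\ge s. \tag{8}$$

For $s=\frac12$,

$$R_x=-kR+WQ,\qquad Q_x=kQ+WR,\qquad W=\frac{\sqrt{\lambda f}}{r},\qquad \lambda=(j+\tfrac12)^2, \tag{9}$$

with $j=\frac12,\frac32,\dots$ The combinations $R\pm Q$ obey (8) with the potentials $W^2\pm W_x$. Eliminating $Q$ gives the "plus" equation of Ref. [6].

Write $R=e^{-kx}u$. All three cases then take the form

$$u_x=Hq,\qquad q_x=2kq+Gu, \tag{10}$$

where $(G,H)=(V,1)$ for bosons, while $(G,H)=(W,W)$ and $q=e^{kx}Q$ for the Dirac field. Let $\tau=0$ for bosons and $\tau=\frac12$ for the Dirac field. In terms of $r$,

$$fu''+\Big[(1-\tau)f'+\frac{2\tau f}{r}-2k\Big]u'=\Big[\frac{\lambda}{r^2}+\delta_{s,0}\frac{f'}{r}\Big]u. \tag{11}$$

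The horizon is a regular singular point of (11), with exponents $0$ and $k/\kappa+\tau$. For $k\ne0$, infinity is an irregular singular point of rank one. By the standard theory [17, Ch. 7], there is a unique solution $u_\infty$ that tends to $1$ in closed subsectors of $|\arg(kr)|<3\pi/2$, and it is holomorphic in $k$ for $|\arg k|<\pi$. When $\operatorname{Re}k>0$, it gives the only field, up to scale, that decays as $r\to+\infty$.

We shall use two identities, valid for real $r$ with $f>0$. For bosons, put $\varphi=r^{s-1}R$ and $b=r^{2-2s}$. Then $(bf\varphi')'=b(k^2/f+\lambda/r^2)\varphi$, and so

$$\frac{d}{dr}\operatorname{Re}\big(\bar k\,bf\varphi'\bar\varphi\big)=(\operatorname{Re}k)\,b\Big[f|\varphi'|^2+\Big(\frac{|k|^2}{f}+\frac{\lambda}{r^2}\Big)|\varphi|^2\Big]. \tag{12}$$

For the Dirac field,

$$\frac{d}{dx}\big(|Q|^2-|R|^2\big)=2(\operatorname{Re}k)\big(|R|^2+|Q|^2\big). \tag{13}$$

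In particular, if $\operatorname{Re}k\ne0$, no nonzero field decays exponentially at both ends $x\to\pm\infty$.

## IV. Quasibound States

We adopt the boundary conditions of Ref. [6]. A frequency $\omega\ne0$ is *quasibound* if there is a nonzero solution for which $u$ is analytic at $r_+$ and the field, $R$ or $(R,Q)$, tends to zero at infinity. The first condition says that $e^{-i\omega t}R=e^{-k(t+x)}u$ is regular on the future horizon.

Let $u^+$ and $u^-$ be the continuations of $u_\infty$ to $(r_-,r_+)$ that pass above and below $r_+$. Let $\mathcal W(k)$ be their Wronskian at a fixed point of that interval.

**Lemma 2.** *There is no quasibound frequency with $\operatorname{Im}\omega\ge0$. For $\operatorname{Re}k>0$, the frequency $\omega=-ik$ is quasibound if and only if $\mathcal W(k)=0$.*

*Proof.* The first statement is the usual positivity argument. If $\operatorname{Re}k<0$, a quasibound field would decay exponentially at both ends, which (12) and (13) forbid. If $\omega$ is real, the potentials are integrable at infinity, so nonzero solutions approach combinations of plane waves and do not decay.

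Now let $\operatorname{Re}k>0$. If $u_\infty$ is analytic at $r_+$, then $u^+=u^-$. Conversely, if $\mathcal W(k)=0$, then $u_\infty$ is an eigenvector of the monodromy around $r_+$. It is therefore a Frobenius solution without a logarithm, with exponent $0$ or $k/\kappa+\tau$. In the second case the field is $O(e^{kx})$ at the horizon and decays at both ends, which is impossible. ∎

We call a frequency *simple* if it corresponds to a simple zero of $\mathcal W$. Since the coefficients of (11) are real apart from $k$, the spectrum is invariant under $k\mapsto\bar k$.

### A. Spectrum at arbitrary coupling

**Theorem 1.** *Fix $0<a<2M^2$, a spin $s\in\{0,\frac12,1\}$ and a multipole. Apart from finitely many, the quasibound frequencies form an infinite sequence $\omega_n$, $n\ge n_0$. Each $\omega_n$ is simple and exactly imaginary, and*

$$\omega_n=-\frac{i\pi}{2L}\,(n+\delta_s)+O(1/n), \tag{14}$$

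*where $L$ is given by (4), $\beta$ by (3), and*

$$\delta_0=-\frac16-\frac{\beta}{2\pi},\qquad \delta_{1/2}=\frac13,\qquad \delta_1=\frac16-\frac{\beta}{2\pi}. \tag{15}$$

*Proof.* Constants below may depend on $a,M,s,\lambda$, but not on $k$.

*Step 1: the contour.* Follow the curves of Lemma 1 from infinity to $r_b$ and on to $r_0$. Then follow their complex conjugates through $\bar r_b$ back to infinity. In the $\xi$ plane this is the contour

$$\Gamma:\quad +\infty\ \to\ 0\ \to\ 2iL\ \to\ 2iL+\infty.$$

Conjugation of $r$ acts as $\xi\mapsto\xi^*=\bar\xi+2iL$ and reverses the orientation. On $(r_-,r_+)$, $V$ is real and $W$ is imaginary. Schwarz reflection therefore gives

$$G(\xi^*)=\eta\,\overline{G(\xi)},\qquad \eta=(-1)^{2s}. \tag{16}$$

By (5), near the first corner $G=g_0(\xi)+\xi^pg_1(\xi)$ with $g_0,g_1$ holomorphic. Here $p=-\frac12$ for $s=0$, and $p=\frac12$ otherwise. The coefficients $c_s=g_1(0)$ are nonzero:

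$$c_0=\frac{f_1}{2r_b},\qquad c_{1/2}=\frac{\sqrt\lambda\,f_1}{2r_b\sqrt{f_b}},\qquad c_1=\frac{\lambda f_1}{r_b^2}. \tag{17}$$

The system (10) is regular in the variable $\xi^{1/2}$, so $u$ and $q$ are continuous through the corners. The solutions $u^+$ and $u^-$ give the fields that decay at the initial and final ends of $\Gamma$, respectively.

*Step 2: an integral equation.* By conjugation symmetry, it suffices to consider $\operatorname{Re}k>0$ and $\operatorname{Im}k<1/L$. In Steps 2–5, $|k|$ is large.

Split $\Gamma$ at $\xi=0$ into $\Gamma_1=[0,\infty)$ and the remainder $\Gamma_2$, both oriented from $0$ to infinity. On either path define

$$(Tg)(\xi)=-\int_\xi^\infty e^{-2k(\xi'-\xi)}g(\xi')\,d\xi'.$$

The exponential has modulus at most $e^4$. Let $w=(1+|\xi|)^{-1}$, and let $d$ be the distance to the nearest corner. Call $g$ *admissible* if $g=O(d^{-1/2})$ and $g_\xi=O(d^{-3/2})$ near the corners, while $g=O(w^2)$ and $g_\xi=O(w^3)$ elsewhere. Estimating the parts with $d<1/|k|$ directly, and integrating by parts on the rest, gives

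$$|Tg|\le C|k|^{-1/2}w\qquad\text{for admissible } g. \tag{18}$$

For $s=0$, $G$ is admissible. For $s\ne0$, $G$ is continuous and $O(w)$, $G_\xi$ is admissible, and $TG=(-G+TG_\xi)/(2k)$.

The ratio $m=q/u$ obeys $m_\xi=2km+G-Hm^2$. We solve this equation in the form

$$m=T(G-Hm^2). \tag{19}$$

In the norm $\|m\|=\sup|m|/w$ we have $\|T(Hm\tilde m)\|\le C\|m\|\|\tilde m\|$. For large $|k|$, the right side of (19) is therefore a contraction on a small ball. Its fixed points $m_i$ on $\Gamma_i$ are holomorphic in $k$ and satisfy

$$m_i=O(|k|^{-1/2}w)\quad(s=0),\qquad m_i=-\frac{G}{2k}+O(|k|^{-3/2}w)\quad(s\ne0). \tag{20}$$

The corresponding fields $R=\exp\int(-k+Hm_i)\,d\xi$ have no zeros and decay at infinity. They are thus the fields of $u^+$ and $u^-$, up to scale. Hence $\mathcal W$ is a nonvanishing holomorphic multiple of

$$D(k)=m_1(0)-m_2(0)=\int_\Gamma e^{-2k\xi}(G-Hm^2)\,d\xi, \tag{21}$$

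where $m=m_i$ on $\Gamma_i$.

*Step 3: the quadratic term.* For $s\ne0$, (20) gives $Hm^2=HG^2/(4k^2)+O(|k|^{-5/2}w^2)$. One integration by parts shows that $\int_\Gamma e^{-2k\xi}HG^2d\xi=O(|k|^{-1})$.

For $s=0$, integrate the identity

$$(e^{-2k\xi}m^2)_\xi=2e^{-2k\xi}(km^2+mG-m^3)$$

along $\Gamma_i$. Since $G$ is integrable, (20) gives $k\int_{\Gamma_i}e^{-2k\xi}m^2d\xi=O(|k|^{-1/2})$. In all cases, therefore,

$$\int_\Gamma e^{-2k\xi}Hm^2\,d\xi=O(|k|^{-p-2}). \tag{22}$$

*Step 4: the linear term.* Let $\chi$ be a smooth real cutoff, supported in $[0,L)$ and equal to $1$ near $0$. The large-argument expansion of the error function gives, for $|\arg z|\le\pi$,

$$\int_0^\infty\chi(t)\,t^{-1/2}e^{-zt}dt=\sqrt{\pi/z}+O\big(|z|^{-2}(1+|e^{-zL}|)\big). \tag{23}$$

Let $I(k)$ be the integral of $\chi(|\xi|)\,\xi^{-1/2}e^{-2k\xi}$ over the two sides of the first corner. On them, $\arg\xi=0$ and $\arg\xi=-3\pi/2$. By (23), the main term of $I(k)$ is

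$$-\sqrt{\frac{\pi}{2k}}+e^{-3\pi i/4}\sqrt{\frac{\pi}{2ik}}=-\sqrt{\frac{2\pi}{k}}.$$

Take $s=0$. Subtract from $G$ the term $c_0\chi\xi^{-1/2}$ and its mirror image under (16). These two terms contribute

$$c_0I(k)-\eta\,\bar c_0\,e^{-4ikL}\,\overline{I(\bar k)}.$$

The factor $e^{-4ikL}$ absorbs the exponential in the error term of $I(\bar k)$, so the errors from (23) total $O(|k|^{-2})$. What remains of $G$ is continuous on $\Gamma$ and has an admissible derivative. By one integration by parts and (18), it contributes $O(|k|^{-3/2})$.

For $s\ne0$, first integrate by parts to replace $G$ with $G_\xi/(2k)$. The same argument then applies with the coefficient $c_s/2$. Together with (22), we obtain

$$D(k)=C_p\,k^{-p-1}\Big[c_s-\eta\,\bar c_s\,e^{-4ikL}+O(|k|^{-1})\Big],\qquad C_p\ne0, \tag{24}$$

uniformly for $\operatorname{Re}k>0$ and $\operatorname{Im}k<1/L$.

*Step 5: the large zeros.* The leading part of the bracket in (24) has only simple real zeros, located at

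$$2kL\equiv\pi\tau-\arg c_s\pmod\pi.$$

From (6) and (17), we have modulo $\pi$

$$\arg c_0\equiv\frac\beta2+\frac\pi6,\qquad \arg c_{1/2}\equiv\frac\pi6,\qquad \arg c_1\equiv\frac\beta2-\frac\pi6.$$

These zeros are therefore the points $\pi(n+\delta_s)/(2L)$. By (24), every large zero of $D$ lies within $O(1/n)$ of one of them. By Rouché's theorem, a small fixed disc about each such point with $n$ large contains exactly one zero, counted with multiplicity. The disc and the spectrum are both invariant under conjugation, so this zero is real.

*Step 6: only finitely many zeros remain.* The function $\mathcal W$ is holomorphic for $|\arg k|<\pi$ and is not identically zero. It thus suffices to exclude a sequence of quasibound values $k\to0$.

Normalize such a sequence by $u(r_+)=1$. This Frobenius solution is holomorphic in $k$ for $|k|<\kappa/2$. Put $\psi=R$ and $l=\ell$ for bosons, and $\psi=R+Q$ and $l=j-\frac12$ for the Dirac field. On the ray $x=te^{-i\arg k}$, $t\ge t_0$, the function $\psi$ decays exponentially and satisfies

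$$\psi_{tt}=\big[|k|^2+l(l+1)t^{-2}+O(t^{-5/2})\big]\psi.$$

Multiply by $\bar\psi$, integrate, and use Hardy's inequality

$$\int_{t_0}^\infty\frac{|\psi|^2}{t^2}\,dt\le\frac{2|\psi(t_0)|^2}{t_0}+4\int_{t_0}^\infty|\psi_t|^2dt.$$

For a large fixed $t_0$, this bounds $\int_{t_0}^\infty|\psi_t|^2dt$ in terms of the data at $t_0$, uniformly along the sequence. By Fatou's lemma, the integral is finite for the regular static solution along a limiting ray.

However, that static solution grows at least linearly on the real axis. For bosons this holds because $bf\varphi'$ starts from zero and is nondecreasing, strictly so if $\lambda>0$. For the Dirac field, $\psi=\exp\int_{-\infty}^xW\,dx$. At $k=0$, infinity is a regular singular point with behaviors $r^{l+1}$ and $r^{-l}$. Hence $\psi\sim Cr^{l+1}$ with $C\ne0$ on every ray, and the integral diverges. This contradiction completes the proof. ∎

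### B. Near-extremal spectrum

Close to extremality, the frequencies of order $\kappa$ have a closed form. They come from the near-horizon throat, as do the zero-damped quasinormal modes of other black holes [18, 19]. Define

$$\mu=\tfrac12+\sqrt{3\ell(\ell+1)+\tfrac14}\quad(s=0,1),\qquad \mu=\tfrac12+\sqrt3\,(j+\tfrac12)\quad(s=\tfrac12).$$

**Theorem 2.** *Fix $M$, the spin and the multipole. Let $U$ be a bounded open set whose closure lies in $\operatorname{Re}\sigma>0$ and whose boundary avoids the points $\mu+n$, $n=0,1,2,\dots$ For $a$ close enough to $2M^2$, the quasibound frequencies with $i\omega/\kappa\in U$ correspond one to one to the points $\mu+n\in U$. They are simple and purely imaginary, and*

$$\omega=-i\kappa\,[\,n+\mu+o(1)\,]\qquad(a\to2M^2). \tag{25}$$

The label $n$ here need not coincide with the one in (14).

*Proof.* Put $\epsilon=(r_+-r_-)/2$, $r=M+\epsilon\zeta$ and $k=\kappa\sigma$. As $\epsilon\to0$, we have $N\to3M^2$ and $\kappa/\epsilon\to1/(3M^2)$. Equation (11) therefore converges, locally uniformly in complex $\zeta$ and $\sigma$, to

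$$(\zeta^2-1)u_{\zeta\zeta}+2[(1-\tau)\zeta-\sigma]u_\zeta=3\lambda u. \tag{26}$$

With $\nu=\mu-\tau$, the solutions of (26) behave at infinity as $\zeta^{-\nu}$ or $\zeta^{\nu-1+2\tau}$. The first is

$$u_0=z^\nu\,{}_2F_1(\nu,\mu-\sigma;2\mu;z),\qquad z=\frac{2}{\zeta+1}. \tag{27}$$

We claim that $u_\infty$, suitably normalized, converges to $u_0$. Take any sequence with $\epsilon\to0$ and $\sigma$ converging in the right half-plane. Normalize the data of the decaying field at $\zeta=2$ to unit length. A subsequence converges to a nonzero limiting solution. The factor $e^{-kx}$, once normalized, tends to $[(\zeta+1)/(\zeta-1)]^{\sigma/2}$, which does not affect growth at infinity.

Now integrate (12) or (13) from $\zeta=2$ to infinity, and note that $|k|/\operatorname{Re}k$ is bounded.

- For bosons with $\lambda>0$, the term containing $\lambda$ shows that the limit lies in $L^2(d\zeta)$.
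- For $s=\lambda=0$, we have $r^2f\ge C^{-1}(r-M)^2$ on $\zeta\ge2$. Thus (12) bounds $\int\zeta^2|\varphi_\zeta|^2d\zeta$. Hardy's inequality $\int|\varphi|^2\le4\int\zeta^2|\varphi_\zeta|^2$, applied before the limit, gives the same conclusion.
- For the Dirac field, (13) shows that the limit lies in $L^2(\zeta^{-2}d\zeta)$.

In each case the behavior $\zeta^{\nu-1+2\tau}$ is excluded, which proves the claim.

Near any given $\sigma$, normalize instead by a component of the data at $\zeta=2$ that is nonzero for $u_0$. The Wronskians of $u^\pm$ at $\zeta=0$ are then holomorphic in $\sigma$ and converge locally uniformly. Put $\gamma=\sigma+\tau$. Gauss's connection formula at $z=1$ shows that the limit is a nonvanishing factor times

$$\frac{\gamma\sin(\pi\gamma)\,\Gamma(\gamma)\Gamma(-\gamma)}{\Gamma(\mu+\sigma)\Gamma(\mu-\sigma)}=\frac{-\pi}{\Gamma(\mu+\sigma)\Gamma(\mu-\sigma)},$$

where $\Gamma(\cdot)$ is the gamma function and integer $\gamma$ is covered by continuity. The zeros in $\operatorname{Re}\sigma>0$ are the simple zeros $\sigma=\mu+n$. Hurwitz's theorem, Lemma 2 and conjugation symmetry complete the proof. ∎

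### C. The general relativity limit

**Theorem 3.** *For $a=0$, that is $f=1-2M/r$, the three fields have no quasibound frequencies.*

The proof passes to negative $r$, which is the negative-mass spacetime. A related link for algebraically special gravitational modes appears in Ref. [20].

*Proof.* Set $2M=1$ and suppose that $k$ is quasibound. As in Lemma 2, $\operatorname{Re}k>0$. Then $u_\infty$ is holomorphic in $\mathbb C\setminus(-\infty,0]$. Since $|\arg k|<\pi/2$, it tends to $1$ throughout $|\arg r|\le\pi$.

The exponents of (11) at $r=0$ are $(1,1)$, $(0,\frac12)$ and $(0,2)$ for $s=0,\frac12,1$. Hence $u_\infty$ is bounded. Its jump $v$ across the negative axis solves (11) and is $O(|r|)$, $O(|r|^{1/2})$ or $O(r^2)$ at the origin, respectively. Also $v\to0$ as $r\to-\infty$, so $R=e^{-kx}v$ decays exponentially there, with $x=r+\ln(1-r)$.

On $r<0$ we have $f>0$. For bosons, integrate (12) over $(-\infty,0)$. Both boundary terms vanish, so $v=0$.

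For the Dirac field, put $g=|r|/\sqrt f$ and $dy=dx/g$. Then (9) gives $R_{yy}=(k^2g^2-kg_y+\lambda)R$, with $g_y<0$. Since $R$ vanishes at $r=0$ and $R_y$ is bounded there,

$$k^2\!\int g^2|R|^2dy+k\!\int|g_y|\,|R|^2dy+\int\big(|R_y|^2+\lambda|R|^2\big)dy=0.$$

Dividing by $k$ and taking the real part again gives $v=0$.

Thus $u_\infty$ extends to a bounded entire function, and is constant. But a nonzero constant does not solve (11). ∎

### D. Transition frequency

By Theorem 1 and Lemma 1, the gap between neighboring highly damped states is the same for all spins and multipoles:

$$\Delta\omega=\frac{\pi}{2L}=\frac{\kappa}{1-2\kappa h/\pi}>\kappa. \tag{28}$$

To compute $L$, pass above $r_-$ to the origin and then integrate along the segment $[0,r_b]$. This gives

$$L=\frac{\pi(a+r_-^2)}{r_+-r_-}-\rho\operatorname{Im}\int_0^1\frac{e^{i\pi/3}\,dt}{1+AZ(t)},\qquad Z=e^{2\pi i/3}t^2-e^{i\pi/6}\sqrt{t-t^4}. \tag{29}$$

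As $a\to0$, the first term is $O(a)$ and $A\to\infty$. We have

$$-1/Z=e^{i\pi/3}t+e^{-i\pi/6}\sqrt{(1-t^3)/t}.$$

Moreover $|Z+1/A|\ge C^{-1}\sqrt t$ for large $A$, because $Z$ has no zero on $(0,1]$ and $\operatorname{Im}Z\simeq-\sqrt t/2$ near $0$. Dominated convergence then yields

$$L\sim\Big[\frac{\sqrt3}{4}+\frac16B\Big(\frac16,\frac32\Big)\Big]\Big(\frac{a^2}{4M}\Big)^{1/3}\qquad(a\to0), \tag{30}$$

where $B$ is the beta function. So the gap diverges like $a^{-2/3}$, in keeping with Theorem 3. As $a\to2M^2$, the constant $h$ stays bounded, since it can be computed along a path that avoids $r=M$. Hence $\Delta\omega/\kappa\to1$, which agrees with the spacing in Theorem 2.

For $M=1/2$, Ref. [6] gives $\Delta\omega=\frac12\sqrt{1-2a}$. The exact gap instead diverges as $a\to0$ and behaves as $\frac23\sqrt{1-2a}$ as $a\to\frac12$. The equality $\Delta\omega=\kappa$, from which Ref. [6] inferred an area quantum $8\pi$, fails at every subextremal $a>0$.

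## V. Wave Eigenfunctions

### A. Radial eigenfunctions

For a purely damped state, $k>0$, the system (10) is equivalent to

$$u(x)=1+\int_x^\infty dx'\,H(x')\int_{x'}^\infty dx''\,e^{-2k(x''-x')}\,G(x'')\,u(x''). \tag{31}$$

Here $G$ and $H$ are positive. For the scalar field this uses $f'>0$. Indeed, $F=1-f$ satisfies $r^2F+aF^2/2=2Mr$, so that

$$f'=\frac{F(2r^2-aF)}{2r(r^2+aF)}>0\qquad(r\ge r_+).$$

Let $K(x)$ be the double integral in (31) with $u$ replaced by $1$. For bosons, $K\le(2k)^{-1}\int_x^\infty V\,dx$. For the Dirac field, the inequality $2W(x')W(x'')\le W(x')^2+W(x'')^2$ gives $K\le(2k)^{-1}\int_x^\infty W^2dx$. In every case $K\le(\lambda+1)/(2kr)$.

The terms of the Neumann series of (31) are positive and nonincreasing in $x$, so by induction the $i$th term is at most $K^i/i!$. The series therefore converges, and

$$e^{-kx}\le R\le e^{-kx}\exp\Big(\frac{\lambda+1}{2kr}\Big)\qquad(r>r_+). \tag{32}$$

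Every purely damped eigenfunction is thus nodeless and decays exponentially at infinity. Along the ladder (14),

$$e^{-i\omega_nt}R_n=e^{-|\omega_n|(t+x)}\,[1+O(1/n)]$$

uniformly in the exterior.

### B. Angular eigenfunctions

The separation constant was fixed at the outset by regularity on the sphere. The angular factors are therefore the ordinary scalar, vector and spinor spherical harmonics, and each radial state gives a smooth solution of the field equations in the whole exterior.

## VI. Final Remarks

On the exact 4DEGB metric, each multipole of the massless scalar, electromagnetic and Dirac fields has infinitely many quasibound states for $0<a<2M^2$, and none for $a=0$. All of them decay in time, and all but finitely many lie on the purely damped ladder (14). The ladder arises from interference between the branch points $r_b$ and $\bar r_b$, which are absent both from the Schwarzschild metric and from the polynomial model of Ref. [6].

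We have not located the finitely many remaining frequencies at general coupling, nor shown that they are purely imaginary. The states are total transmission modes, and we do not claim that they appear in the ringdown of generic initial data. The stability statement concerns modes of test fields, not gravitational perturbations. Negative couplings and a cosmological constant change the geometry of Lemma 1 and remain to be treated.
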